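\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sol}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Optimal observation domains for the heat equation]{Non-existence of regular optimal observation domains for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 93B07, 49Q10, 35K05.}
\keywords{heat equation, observability constant, optimal design, null control, final data}

\begin{document}

\begin{abstract}
We study the problem of maximizing the observability constant of the Dirichlet heat equation over observation sets of prescribed volume. In every dimension and for every time horizon, we prove that a set which leaves some ball unobserved is not a maximizer, not even a local one. The problem therefore has no solution among open sets with negligible boundary. The relative loss caused by an unobserved ball persists as the horizon tends to infinity. We also show that, for every nonzero initial state, the adjoint datum of the null control of minimal norm lies in no Sobolev space of negative order. The proofs use a spectral decomposition that turns a condition at the final time into a stationary equation with a remainder, and a Liouville-type lemma for that equation.
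\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with $C^2$ boundary. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. Fix a volume fraction $\ell\in(0,1)$, and set
\[
\D=\Big\{a\in L^\infty(\Omega):\ 0\le a\le1,\ \int_\Omega a\,dx=\ell|\Omega|\Big\}.
\]
For $u_0\in L^2(\Omega)$, let $u$ be the solution of
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
u_t-\Delta u=0&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega .
\end{array}\right.
\end{equation}
The observability constant of a weight $0\le a\le1$ at time $T>0$ is
\begin{equation}\label{CT}
C_T(a)=\inf\Big\{\int_0^T\!\!\int_\Omega a\,u^2\,dx\,dt:\ u_0\in L^2(\Omega),\ \|u(T)\|=1\Big\}.
\end{equation}
We abbreviate $C_T(\one_\omega)$ to $C_T(\omega)$. This number measures how well a sensor occupying $\omega$ determines the final state. By duality, $C_T(\omega)^{-1/2}$ is the cost of steering the states of unit norm to rest with a control supported in $\omega$. It is finite when $\omega$ is open and nonempty \cite{LR95,FI96}.

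We consider the following design problem (P): \emph{among the sets $\omega\subset\Omega$ with $|\omega|=\ell|\Omega|$, find one that maximizes $C_T(\omega)$.}

\medskip

To our knowledge it has remained undecided whether an optimal domain exists, even when $\Omega$ is an interval. The difficulty comes from the cross terms between eigenmodes in \eqref{CT}. Privat, Tr\'elat and Zuazua \cite{PTZ15} removed these terms by randomizing the initial state. They proved that the resulting constant has a unique optimal set, which is open and semi-analytic. Optimal sets also exist when the control region is allowed to move in time \cite{GXY16}. For a fixed region, M\"unch and Periago \cite{MP11} studied the cost of controlling one given state in dimension one. They relaxed the problem to densities, and their computations suggest that the optimal density is not an indicator function. The behaviour of maximizers as $T\to\infty$ is the subject of \cite{MPT24}; see Remark~\ref{rem:large}.

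A related question concerns the null control of minimal norm. It is generated by a solution of the adjoint equation, whose datum is observed numerically to be very irregular \cite{MZ10}. Micu and Zuazua \cite{MZ11} proved, for boundary control in dimension one and for a dense set of initial states, that this datum lies in no Sobolev space of negative order.

In this paper we show that (P) has no solution in the usual classes of domains. We also prove the irregularity of the adjoint datum for distributed controls, in every dimension and for every nonzero initial state.

\medskip

Let $A=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. Let $0<\lambda_1<\lambda_2\le\cdots$ be its eigenvalues, and let $(\phi_k)$ be a corresponding orthonormal basis of eigenfunctions, with $\phi_1>0$.

\begin{definition}
A set $\omega\subset\Omega$ is \emph{regular} if it is open and $|\partial\omega|=0$. A weight $a$ \emph{has a hole} if it vanishes almost everywhere in some open ball contained in $\Omega$. A set has a hole if its indicator function does.
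\end{definition}

\begin{remark}
Open sets that are Lipschitz, convex or semi-analytic are regular. A regular set of measure $\ell|\Omega|$ has a hole, because $\Omega\setminus\overline\omega$ is open and has positive measure. So does every closed set of that measure.
\end{remark}

\begin{theorem}\label{main}
Let $T>0$.
\begin{enumerate}
\item[(i)] The maximum $\overline C_T=\max_{a\in\D}C_T(a)$ is attained. It equals the supremum of $C_T(\omega)$ over the regular sets of measure $\ell|\Omega|$.
\item[(ii)] If $a\in\D$ has a hole, then
\[
\lim_{\eps\downarrow0}\frac{C_T\big((1-\eps)a+\eps\ell\big)-C_T(a)}{\eps}=+\infty .
\]
In particular, every maximizer in $\D$ gives positive mass to every ball in $\Omega$.
\item[(iii)] Let $\omega$ be a measurable set of measure $\ell|\Omega|$ that has a hole. For every $\eta>0$ there is a regular set $\omega'$ of the same measure with
\[
|\omega\,\triangle\,\omega'|<\eta,\qquad C_T(\omega')>C_T(\omega).
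\]
\end{enumerate}
Consequently, (P) has neither a global nor a local solution among regular sets.
\end{theorem}

\begin{remark}
The theorem remains true if $C_T(\omega)^{-1/2}$ is replaced by the cost of controlling one fixed nonzero state, which is the problem of \cite{MP11}. Our proof covers both cases. One situation is not decided here. A measurable set may meet every ball in positive measure, as the complement of a fat Cantor set does. We do not know whether a set of this kind can attain $\overline C_T$.
\end{remark}

One might expect a hole to become harmless when the observation time is long. It does not. To state this, define
\begin{equation}\label{sigma}
\sigma(a)=\inf\Big\{\int_0^\infty\!\!\int_\Omega a\,u^2\,dx\,dt:\ u_0\in L^2(\Omega),\ \la u_0,\phi_1\ra=1\Big\},
\end{equation}
and put $\overline\sigma=\max_{\D}\sigma$ and $\theta=\min(\lambda_1,\lambda_2-\lambda_1)$.

\begin{theorem}\label{large}
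There is $K>0$, depending only on $\Omega$ and $\ell$, such that
\begin{equation}\label{asym}
(1-Ke^{-\theta T})\,\overline\sigma\le e^{-2\lambda_1T}\,\overline C_T\le\overline\sigma\qquad\text{for all }T\ge1 .
\end{equation}
Moreover, for every $r>0$ there are $\kappa>0$ and $T_0>0$, depending only on $\Omega$, $\ell$ and $r$, with the following property. If $a\in\D$ satisfies $\int_Ba\,dx\le\kappa$ for some ball $B\subset\Omega$ of radius $r$, then
\begin{equation}\label{gap}
C_T(a)\le(1-\kappa)\,\overline C_T\qquad\text{for all }T\ge T_0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:large}
By \eqref{gap}, every weak-$*$ limit of maximizers as $T\to\infty$ gives positive mass to every ball. In \cite{MPT24} the large-time limit is described as a set, by means of a quantitative bathtub principle. For \eqref{heat}, Theorem~\ref{large} excludes every limit set with a hole, and in particular the superlevel sets of $\phi_1$. The reason is that the cross terms in \eqref{CT} survive in the limit, as the short computation in Remark~\ref{rem:two} shows. No result of \cite{MPT24} is used here.
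\end{remark}

For the last result, let $\omega\subset\Omega$ be open and nonempty, and consider
\begin{equation}\label{control}
z_t+Az=\one_\omega h\quad\text{on }(0,T),\qquad z(0)=z_0\in L^2(\Omega).
\end{equation}
Among the controls for which $z(T)=0$, the one of least $L^2$ norm has the form
\begin{equation}\label{hum}
h(t)=-\one_\omega\,u(T-t),\qquad u(t)=\sum_{k\ge1}c_ke^{-\lambda_kt}\phi_k\quad(t>0).
\end{equation}
We recall why in Section~\ref{sec:proofs}. The formal sum $\sum c_k\phi_k$ is the adjoint datum.

\begin{theorem}\label{irregular}
Suppose that $\Omega\setminus\omega$ contains an open ball of radius $R$. Then, for every $T>0$ and every $z_0\ne0$,
\[
R\le\limsup_{k\to\infty}\frac{\log|c_k|}{\sqrt{\lambda_k}}<\infty .
\]
In particular, the adjoint datum does not belong to the dual of $D(A^m)$ for any $m$.
\end{theorem}

Our approach to large times comes from Triki's work on recovering a diffusion coefficient from final data \cite{Tr21}. There the final state is expanded in eigenfunctions. The principal mode gives a stationary equation for the unknown coefficient, and the other modes form a remainder that is absorbed when $T$ is large. An equation of similar form arises here, with the weight $a$ as the coefficient. Suppose that $u=\sum c_ke^{-\lambda_kt}\phi_k$ realizes the infimum in \eqref{CT}. The optimality condition is a condition at the final time, and it can be rewritten as
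\begin{equation}\label{stationary}
\sum_{k\ge1}c_k(A+\lambda_k)^{-1}(a\phi_k)=C_T(a)\,e^{-2\lambda_1T}c_1\phi_1+F(a;T),
\end{equation}
where the remainder $F(a;T)$ lies in the range of $e^{-TA}$. Without $F$, this has the form of the optimality condition for \eqref{sigma}.

The stationary equation in \cite{Tr21} is a transport equation, and \eqref{stationary} requires a different tool. Inside a hole, its left side is a sum of solutions of $\Delta f=\lambda_kf$, and its right side is a sum of solutions of $\Delta f=-\lambda_kf$. We prove that two such sums agree only if they vanish, provided the $c_k$ do not grow too fast. On the other hand, optimality of $a$ forces the $c_k$ to grow at most polynomially. For fixed $T$ the remainder is harmless because it is very smooth. For the uniform estimate \eqref{gap} we use, as in \cite{Tr21}, that its effect is exponentially small.

\medskip

Section~\ref{sec:prelim} contains the relaxation of (P) and the analysis of the stationary equation. The three theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} collects the classical facts that we use.

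\section{Preliminary results}\label{sec:prelim}

We need solutions that may blow up at $t=0$. Let $\Sol$ be the space of functions $u:(0,\infty)\to L^2(\Omega)$ such that $u(t+\tau)=e^{-\tau A}u(t)$ for all $t,\tau>0$. Each $u\in\Sol$ has an expansion
\[
u(t)=\sum_{k\ge1}c_k(u)e^{-\lambda_kt}\phi_k,\qquad t>0,
\]
and $\|u(t)\|$ is nonincreasing. Let $\Sol_0\subset\Sol$ consist of the solutions of \eqref{heat} with $u_0\in L^2(\Omega)$. For $u\in\Sol$ and $\tau>0$, the translate $u_\tau=u(\cdot+\tau)$ belongs to $\Sol_0$. For $0<T\le\infty$ and $0\le a\le1$, we write
\[
E_T(a;u,v)=\int_0^T\!\!\int_\Omega a\,uv\,dx\,dt,\qquad E_T(a;u)=E_T(a;u,u).
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $u\in\Sol$ and $E_T(a;u)<\infty$, then $E_\infty(a;u)<\infty$, and $E_\infty(a;u_\tau-u)\to0$ as $\tau\to0$.
\item[(b)] Let $u^j\in\Sol$ satisfy $\sup_j\|u^j(\tau)\|<\infty$ for every $\tau>0$. Then there are a subsequence and $u\in\Sol$ such that, for every $\tau>0$, $u^j(\tau)\to u(\tau)$ in $L^2(\Omega)$ and $u^j\to u$ in $L^2(\Omega\times(\tau,\infty))$.
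\end{enumerate}
\end{lemma}

\begin{proof}
Every $v\in\Sol$ satisfies $\|v(t)\|\le e^{-\lambda_1(t-\tau)}\|v(\tau)\|$ for $t\ge\tau$. In (a) this gives $\sqrt a\,u\in L^2(\Omega\times(0,\infty))$, and translations are continuous in that space. In (b), the compactness of $e^{-\tau A}$ and a diagonal argument give a subsequence for which $u^j(\tau)$ converges for every $\tau>0$. The decay estimate, applied to $u^j-u$, gives the second convergence.
\end{proof}

We treat all our functionals at once. Fix $T\in(0,\infty]$, a finite time $s\in(0,T]$, and a nonzero bounded operator $M$ on $L^2(\Omega)$. Define
\[
J(a)=\inf\{E_T(a;u):\ u\in\Sol_0,\ \|Mu(s)\|=1\}.
\]
The set is not empty, since $e^{-sA}$ has dense range. Three choices matter:
\begin{itemize}
\item $s=T<\infty$ and $M=I$ give $J=C_T$;
\item $T=\infty$, $s=1$ and $Mv=e^{\lambda_1}\la v,\phi_1\ra\phi_1$ give $J=\sigma$;
\item $s=T<\infty$ and $Mv=\la v,z_0\ra\phi_1$ give, by duality, that $J(\one_\omega)^{-1/2}$ is the least norm of a null control for \eqref{control}.
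\end{itemize}

The functional $J$ is an infimum of nonnegative linear functionals of $a$ that are weak-$*$ continuous. So it is nondecreasing, concave, positively homogeneous and weak-$*$ upper semicontinuous. It therefore attains its maximum $\overline J$ on $\D$. Since $s\|u(s)\|^2\le E_T(1;u)$, we have $\overline J\ge\ell J(1)>0$. Applying the definition to $u_\tau$, and letting $\tau\to0$ with Lemma~\ref{basic}(a), we also obtain
\begin{equation}\label{ineqJ}
J(a)\,\|Mu(s)\|^2\le E_T(a;u)\qquad\text{for all }u\in\Sol .
\end{equation}

We first show that passing from sets to densities does not change the supremum. The construction is the usual one in relaxation; compare \cite{MP11}.

\begin{proposition}\label{relax}
For every $a\in\D$ there are regular sets $\omega_j$ of measure $\ell|\Omega|$ such that $\one_{\omega_j}\to a$ weakly-$*$ and $J(\one_{\omega_j})\to J(a)$.
\end{proposition}

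\begin{proof}
Fix $\delta\in(0,1)$. Put $b=(1-\delta)a$, and choose a ball $B_0\subset\Omega$ with $|B_0|\le\delta\ell|\Omega|$. Consider the closed cubes $Q\subset\Omega$ of the grid of mesh $1/j$. In each of them take the concentric open cube of volume $\int_Qb\,dx$, and let $\omega_j'$ be the union of these smaller cubes. Then $\one_{\omega_j'}\to b$ weakly-$*$ and $|\omega_j'\cup B_0|\le\ell|\Omega|$. For a suitable $t_j\in\R$, the regular set
\[
\omega_j=\omega_j'\cup B_0\cup\{x\in\Omega:\ x_1<t_j\}
\]
has measure $\ell|\Omega|$. We claim that
\begin{equation}\label{liminf}
\liminf_{j\to\infty}J(\one_{\omega_j})\ge J(b)=(1-\delta)J(a).
\end{equation}

Pass to a subsequence along which $J(\one_{\omega_j})$ tends to its lower limit $m$. Choose $u^j\in\Sol_0$ with $\|Mu^j(s)\|=1$ and $E_T(\one_{\omega_j};u^j)\to m$. All the sets $\omega_j$ contain $B_0$, so Lemma~\ref{obs} bounds $\|u^j(\tau)\|$ for every $\tau>0$. Let $u$ be a limit given by Lemma~\ref{basic}(b). Then $\|Mu(s)\|=1$. For $0<\tau<T$, the functions $\int_\tau^T(u^j)^2dt$ converge to $\int_\tau^Tu^2dt$ in $L^1(\Omega)$. Hence
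\[
\int_\tau^T\!\!\int_\Omega b\,u^2\,dx\,dt=\lim_{j\to\infty}\int_\tau^T\!\!\int_{\omega_j'}(u^j)^2\,dx\,dt\le m .
\]
Letting $\tau\to0$ and using \eqref{ineqJ} proves \eqref{liminf}.

Every weak-$*$ limit point of $\one_{\omega_j}$ is at least $b$ and has integral $\ell|\Omega|$. It is therefore within $2\delta\ell|\Omega|$ of $a$ in $L^1(\Omega)$. The weak-$*$ topology is metrizable on $\D$, so a diagonal argument as $\delta\to0$ gives regular sets converging to $a$ with $\liminf J(\one_{\omega_j})\ge J(a)$. Upper semicontinuity gives the opposite bound.
\end{proof}

The next lemma separates the two sides of \eqref{stationary}. Adding a variable to make a sum of eigenfunctions harmonic is a device of Lebeau and Robbiano \cite{LR95} and of Jerison and Lebeau \cite{JL99}. The Gaussian average in that variable is Kannai's transform \cite{Ka77}.

\begin{lemma}\label{separation}
Let $B\subset\Omega$ be an open ball. Let $f_k\in L^2(B)$ satisfy
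\[
\Delta f_k=\lambda_kf_k\ \text{ in }B,\qquad\sum_{k\ge1}\|f_k\|_{L^2(B)}<\infty .
\]
Suppose that $\sum_kf_k=e^{-sA}G$ in $B$, for some $s>0$ and $G\in L^2(\Omega)$. Then $G=0$.
\end{lemma}

\begin{proof}
Put $G_k=\la G,\phi_k\ra$. For $x\in B$ and $y\in\R$, define
\begin{align*}
V_1(x,y)&=\sum_k\cos(\sqrt{\lambda_k}\,y)\,f_k(x),\\
V_2(x,y)&=\sum_k\cosh(\sqrt{\lambda_k}\,y)\,e^{-\lambda_ks}G_k\phi_k(x).
\end{align*}
Both series converge in $L^2(B)$, locally uniformly in $y$, and all their terms are harmonic in $(x,y)$. So $V=V_1-V_2$ is harmonic, and hence real analytic, in $B\times\R$. It is even in $y$ and vanishes at $y=0$. Its derivatives of odd order in $y$ thus vanish at $y=0$. So do those of even order, because $\partial_y^{2j}V=(-\Delta_x)^jV$. It follows that $V_1=V_2$ in $B\times\R$.

Let $0<t<s$, and integrate this identity in $y$ against $(4\pi t)^{-1/2}e^{-y^2/4t}$. The average of $\cos(\sqrt\lambda\,y)$ is $e^{-\lambda t}$, and that of $\cosh(\sqrt\lambda\,y)$ is $e^{\lambda t}$. Termwise integration is allowed, since $\sum\|f_k\|_{L^2(B)}$ and $\sum e^{-\lambda_k(s-t)}|G_k|$ are finite. We obtain
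\begin{equation}\label{glue}
\sum_ke^{-\lambda_kt}f_k=e^{-(s-t)A}G\quad\text{in }B,\qquad 0<t<s .
\end{equation}

Regard both sides as functions of $t$ with values in $L^2(B;\mathbb C)$. The left side is holomorphic and bounded for $\operatorname{Re}t>0$. The right side is holomorphic and bounded for $\operatorname{Re}t<s$. By \eqref{glue} they agree in the common strip, so together they define a bounded entire function. By Liouville's theorem this function is constant. It tends to zero as $t\to-\infty$, so it vanishes identically. At $t=0$ we find that $e^{-sA}G=0$ in $B$, and Lemma~\ref{analytic} gives $G=0$.
\end{proof}

We now reduce the condition at the final time to a stationary equation, and apply the lemma to it.

\begin{theorem}\label{rigid}
Let $0<s\le T\le\infty$ with $s<\infty$. Let $0\le a\le1$ vanish almost everywhere in a ball $B_R(x_0)\sub\Omega$. Let $u\in\Sol$ satisfy $E_T(a;u)<\infty$ and
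\[
|c_k(u)|\le Ce^{\delta\sqrt{\lambda_k}},\qquad k\ge1,
\]
for some $C>0$ and $0<\delta<R$. Suppose that, for some $g\in L^2(\Omega)$,
\begin{equation}\label{final}
\int_0^Te^{-tA}\big(a\,u(t)\big)\,dt=e^{-sA}g .
\end{equation}
Then $au=0$ and $g=0$.
\end{theorem}

\begin{proof}
Write $c_k=c_k(u)$, and set
\[
Z(\tau)=\int_0^\infty e^{-tA}\big(a\,u(t+\tau)\big)\,dt,\qquad\tau\ge0 .
\]
By Lemma~\ref{basic}(a) and the Cauchy--Schwarz inequality, the integral converges in $L^2(\Omega)$. Since $a^2\le a$, we also have
\begin{equation}\label{Zcont}
\|Z(\tau)-Z(0)\|^2\le\frac{E_\infty(a;u_\tau-u)}{2\lambda_1}\longrightarrow0\qquad\text{as }\tau\to0 .
\end{equation}
If $T<\infty$, we split the integral defining $Z(0)$ at time $T$ and use \eqref{final}. This gives
\begin{equation}\label{Z0}
Z(0)=e^{-sA}G,\qquad G=g+e^{-(T-s)A}Z(T)\in L^2(\Omega).
\end{equation}
If $T=\infty$, the same identity holds with $G=g$.

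For $\tau>0$ the sum $\sum|c_k|e^{-\lambda_k\tau}$ is finite by Lemma~\ref{weyl}. We may therefore integrate the expansion of $u$ term by term:
\begin{equation}\label{Ztau}
Z(\tau)=\sum_kc_ke^{-\lambda_k\tau}w_k,\qquad w_k=(A+\lambda_k)^{-1}(a\phi_k).
\end{equation}
In $B_R(x_0)$ the function $a\phi_k$ vanishes, so $\Delta w_k=\lambda_kw_k$ there. Choose $\rho\in(0,R)$ and $\gamma\in(0,1)$ with $\gamma(R-\rho)>\delta$, and let $B=B_\rho(x_0)$. Lemmas~\ref{agmon} and~\ref{weyl} give
\[
\sum_k|c_k|\,\|w_k\|_{L^2(B)}\le C'\sum_ke^{-(\gamma(R-\rho)-\delta)\sqrt{\lambda_k}}<\infty .
\]
So we can let $\tau\to0$ in \eqref{Ztau}, in $L^2(B)$. By \eqref{Zcont} and \eqref{Z0},
\[
\sum_kc_kw_k=e^{-sA}G\quad\text{in }B .
\]
Lemma~\ref{separation}, with $f_k=c_kw_k$, yields $G=0$. Thus $Z(0)=0$ in all of $\Omega$.

For every $\tau>0$ we now have
\[
0=\la Z(0),u(\tau)\ra=E_\infty(a;u,u_\tau).
\]
As $\tau\to0$, the right side tends to $E_\infty(a;u)$ by Lemma~\ref{basic}(a). Hence $au=0$. Then \eqref{final} gives $e^{-sA}g=0$, and so $g=0$.
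\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{large} and \ref{irregular}}\label{sec:proofs}

For $a\in\D$ and $0<\eps<1$, we write $a_\eps=(1-\eps)a+\eps\ell$. This density belongs to $\D$. The following proposition applies to each of the three functionals listed in Section~\ref{sec:prelim}.

\begin{proposition}\label{slope}
If $a\in\D$ has a hole, then $\big(J(a_\eps)-J(a)\big)/\eps\to+\infty$ as $\eps\downarrow0$.
\end{proposition}

\begin{proof}
By concavity, the quotient increases as $\eps$ decreases. If the claim is false, the quotient is bounded above by some $\Lambda\ge0$. We can then choose $u^\eps\in\Sol_0$ with $\|Mu^\eps(s)\|=1$ and
\[
(1-\eps)E_T(a;u^\eps)+\eps\ell\,E_T(1;u^\eps)\le J(a)+(\Lambda+1)\eps .
\]
Since $E_T(a;u^\eps)\ge J(a)$, it follows that
\[
E_T(1;u^\eps)\le\frac{J(a)+\Lambda+1}{\ell},\qquad\limsup_{\eps\to0}E_T(a;u^\eps)\le J(a).
\]
For $0<\tau\le s$ we have $\tau\|u^\eps(\tau)\|^2\le E_T(1;u^\eps)$. Lemma~\ref{basic}(b) therefore provides a limit $u\in\Sol$ along a sequence $\eps\to0$. By lower semicontinuity and \eqref{ineqJ},
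\[
\|Mu(s)\|=1,\qquad E_T(a;u)=J(a),\qquad E_T(1;u)<\infty .
\]
The last property gives $c_k(u)^2\int_0^se^{-2\lambda_kt}dt\le E_T(1;u)$. Hence
\begin{equation}\label{poly}
|c_k(u)|\le C\sqrt{\lambda_k}.
\end{equation}

Consider the quadratic form $v\mapsto E_T(a;v)-J(a)\|Mv(s)\|^2$ on the vector space $\{v\in\Sol:\ E_T(a;v)<\infty\}$. It is nonnegative by \eqref{ineqJ}, and it vanishes at $u$. So
\[
E_T(a;u,v)=J(a)\,\la Mu(s),Mv(s)\ra\qquad\text{for all }v\in\Sol_0 .
\]
Taking $v(t)=e^{-tA}v_0$ with $v_0\in L^2(\Omega)$ arbitrary, we obtain \eqref{final} with
\[
g=J(a)\,M^*Mu(s).
\]
By \eqref{poly}, Theorem~\ref{rigid} applies in the hole of $a$, and it gives $au=0$. The set $\{a>0\}$ has positive measure, so Lemma~\ref{analytic} implies $u=0$. This contradicts $\|Mu(s)\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $J=C_T$. The maximum is attained by upper semicontinuity, and the rest of (i) follows from Proposition~\ref{relax}. Part (ii) is Proposition~\ref{slope}.

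For (iii), let $a=\one_\omega$. By (ii) we can choose $\eps$ so small that $C_T(a_\eps)>C_T(\omega)$ and $2\eps|\Omega|<\eta$. Let $\omega_j$ be the regular sets that Proposition~\ref{relax} associates with $a_\eps$. Then $C_T(\omega_j)\to C_T(a_\eps)$, and
\[
|\omega_j\,\triangle\,\omega|=2\big(\ell|\Omega|-|\omega_j\cap\omega|\big)\longrightarrow2\eps\,\ell(1-\ell)|\Omega|<\eta .
\]
So $\omega'=\omega_j$ has the required properties for large $j$.
\end{proof}

We turn to large times. The next estimate compares $C_T$ with $\sigma$ by separating the principal mode of the final state from the remainder.

\begin{proposition}\label{compare}
Let $T\ge1$ and $0\le a\le1$. Then
\begin{equation}\label{upper}
e^{-2\lambda_1T}C_T(a)\le\sigma(a).
\end{equation}
If moreover $a\ge\beta$ for a constant $\beta>0$, then, with $K_0=e^{2\lambda_2}/\lambda_1$,
\begin{equation}\label{lower}
\sigma(a)\le\Big(1+\frac{K_0}{\beta}e^{-2\theta T}\Big)e^{-2\lambda_1T}C_T(a).
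\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\Sol_0$, $c_1=c_1(u)$ and $E=E_T(a;u)$. Decompose the final state as
\[
u(T)=c_1e^{-\lambda_1T}\phi_1+\psi,\qquad\la\psi,\phi_1\ra=0 .
\]
If $c_1=1$, then $e^{-2\lambda_1T}C_T(a)\le C_T(a)\|u(T)\|^2\le E\le E_\infty(a;u)$. This proves \eqref{upper}.

Now assume $a\ge\beta$, and let $c_1$ be arbitrary. We have $\|u(1)\|^2\le\int_0^1\|u(t)\|^2dt\le E/\beta$. Therefore
\[
\|\psi\|^2\le e^{-2\lambda_2(T-1)}\frac E\beta,\qquad
\sigma(a)c_1^2\le E_\infty(a;u)\le E+\frac{e^{-2\lambda_1(T-1)}}{2\lambda_1}\,\frac E\beta .
\]
Testing \eqref{sigma} with $u_0=\phi_1$ gives $\sigma(a)\le1/(2\lambda_1)$. Combining these bounds,
\begin{align*}
\sigma(a)\,e^{2\lambda_1T}\|u(T)\|^2&=\sigma(a)c_1^2+\sigma(a)e^{2\lambda_1T}\|\psi\|^2\\
&\le\Big(1+\frac{e^{2\lambda_1}e^{-2\lambda_1T}+e^{2\lambda_2}e^{-2(\lambda_2-\lambda_1)T}}{2\lambda_1\beta}\Big)E .
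\end{align*}
Taking the infimum over $\|u(T)\|=1$ proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
The upper bound in \eqref{asym} follows from \eqref{upper}. For the lower bound, let $a\in\D$ maximize $\sigma$, and take $\eps=e^{-\theta T}$. Then $a_\eps\ge\eps\ell$ and $\sigma(a_\eps)\ge(1-\eps)\overline\sigma$. By \eqref{lower},
\[
e^{-2\lambda_1T}\,\overline C_T\ge\frac{(1-\eps)\,\overline\sigma}{1+K_0\eps/\ell}\ge(1-K\eps)\,\overline\sigma,\qquad K=1+\frac{K_0}\ell .
\]

Fix $r>0$. We first prove a gap for the limit functional: there is $\kappa\in(0,1/2)$ such that
\begin{equation}\label{gapsigma}
\sigma(a)\le(1-2\kappa)\,\overline\sigma
\end{equation}
whenever $a\in\D$ and $\int_Ba\,dx\le\kappa$ for some ball $B\subset\Omega$ of radius $r$. Suppose not. Then there are $a^j\in\D$ and balls $B_j\subset\Omega$ of radius $r$ such that $\int_{B_j}a^j\,dx\to0$ and $\sigma(a^j)\to\overline\sigma$. Along a subsequence, $a^j\to a\in\D$ weakly-$*$ and the centres of the $B_j$ converge. The density $a$ vanishes almost everywhere in the limit ball, and it maximizes $\sigma$ by upper semicontinuity. This contradicts Proposition~\ref{slope} for $J=\sigma$.

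It remains to absorb the remainder. Choose $T_0\ge1$ with $Ke^{-\theta T_0}\le\kappa$. For $T\ge T_0$ and $a$ as in \eqref{gapsigma}, the estimates \eqref{upper}, \eqref{gapsigma} and \eqref{asym} give
\[
C_T(a)\le(1-2\kappa)\,e^{2\lambda_1T}\,\overline\sigma\le\frac{1-2\kappa}{1-\kappa}\,\overline C_T\le(1-\kappa)\,\overline C_T .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:two}
The functional $\sigma$ involves all the modes. Let $a\in\D$ and $a_{jk}=\int_\Omega a\phi_j\phi_k\,dx$. Test \eqref{sigma} with $u_0=\phi_1+c\phi_k$, where $k\ge2$, and minimize over $c$. This gives
\[
\sigma(a)\le\frac{a_{11}}{2\lambda_1}-\frac{2\lambda_k\,a_{1k}^2}{(\lambda_1+\lambda_k)^2\,a_{kk}} .
\]
Unless $a$ is constant, $a\phi_1$ is not a multiple of $\phi_1$, so $a_{1k}\ne0$ for some $k\ge2$. Thus $\sigma(a)$ is strictly smaller than the one-mode value $a_{11}/(2\lambda_1)$ for every nonconstant $a\in\D$.
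\end{remark}

\begin{proof}[Proof of Theorem~\ref{irregular}]
We first recall the standard derivation of \eqref{hum}. Define $\Phi:L^2(\Omega\times(0,T))\to L^2(\Omega)$ by
\[
\Phi h=\int_0^Te^{-tA}\big(\one_\omega h(T-t)\big)\,dt .
\]
Null controls are the solutions of $\Phi h=-e^{-TA}z_0$, and they exist by Lemma~\ref{obs} and duality. The one of least norm belongs to the closure of the range of $\Phi^*$. It is therefore an $L^2$ limit of functions $-\one_\omega u^j(T-\cdot)$ with $u^j\in\Sol_0$. By Lemmas~\ref{obs} and~\ref{basic}(b), it equals $-\one_\omega u(T-\cdot)$ for some $u\in\Sol$, and this $u$ is unique by Lemma~\ref{analytic}. We have
\[
E_T(\one_\omega;u)<\infty,\qquad\int_0^Te^{-tA}\big(\one_\omega u(t)\big)\,dt=e^{-TA}z_0 .
\]

Suppose that the upper limit in the statement is less than $R$. Then $|c_k|\le Ce^{\delta\sqrt{\lambda_k}}$ for some $\delta\in(0,R)$. Theorem~\ref{rigid}, with $a=\one_\omega$, $s=T$ and $g=z_0$, gives $z_0=0$. This contradiction proves the lower bound.

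For the upper bound, let $0<2\tau\le T$ and apply Lemma~\ref{obs} to $u_\tau$. We get
\[
|c_k|\le e^{2\lambda_k\tau}\|u(2\tau)\|\le e^{2\lambda_k\tau}\,e^{N(1+1/\tau)}\,E_T(\one_\omega;u)^{1/2}.
\]
For large $k$ we may take $\tau=\lambda_k^{-1/2}$. So the upper limit is at most $N+2$.

Finally, the coefficients of an element of the dual of $D(A^m)$ are $O(\lambda_k^m)$. The lower bound excludes this.
\end{proof}

\appendix
\section{}\label{app}

We gather here the classical facts used above. The first follows from Weyl's law.

\begin{lemma}\label{weyl}
There is $c>0$ such that $\lambda_k\ge ck^{2/n}$ for all $k$. In particular, $\sum_ke^{-\eps\sqrt{\lambda_k}}<\infty$ for every $\eps>0$.
\end{lemma}

The second is the observability inequality of \cite{LR95,FI96}. For this form of the constant, see \cite{FZ00}.

\begin{lemma}\label{obs}
Let $\omega\subset\Omega$ be open and nonempty. There is $N=N(\Omega,\omega)>0$ such that every solution of \eqref{heat} satisfies
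\[
\|u(\tau)\|\le e^{N(1+1/\tau)}\Big(\int_0^\tau\!\!\int_\omega u^2\,dx\,dt\Big)^{1/2}\qquad\text{for all }\tau>0 .
\]
\end{lemma}

\begin{lemma}\label{analytic}
Let $G\in L^2(\Omega)$ and $s>0$. If $e^{-sA}G$ vanishes on a subset of $\Omega$ of positive measure, then $G=0$.
\end{lemma}

\begin{proof}
The series $\sum_k\cosh(\sqrt{\lambda_k}\,y)e^{-\lambda_ks}\la G,\phi_k\ra\phi_k(x)$ defines a harmonic function in $\Omega\times\R$. Its restriction to $y=0$ is $e^{-sA}G$, which is therefore real analytic in the connected set $\Omega$. Hence $e^{-sA}G=0$, and $e^{-sA}$ is injective.
\end{proof}

The last lemma is an elementary case of Agmon's estimate \cite{Ag82}.

\begin{lemma}\label{agmon}
Let $f\in L^2(\Omega)$ vanish in $B_R(x_0)\subset\Omega$. Let $\lambda>0$ and $w=(A+\lambda)^{-1}f$. Then, for $0<\rho<R$ and $0<\gamma<1$,
\[
\|w\|_{L^2(B_\rho(x_0))}\le\frac{e^{-\gamma(R-\rho)\sqrt\lambda}}{\lambda\sqrt{1-\gamma^2}}\,\|f\| .
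\]
\end{lemma}

\begin{proof}
Let $\chi(x)=\gamma\sqrt\lambda\,(R-|x-x_0|)_+$, and test the equation with $e^{2\chi}w\in H^1_0(\Omega)$. Since $\chi=0$ wherever $f\ne0$, and $\|w\|\le\|f\|/\lambda$, we get
\[
\int_\Omega|\nabla(e^\chi w)|^2dx+\int_\Omega\big(\lambda-|\nabla\chi|^2\big)e^{2\chi}w^2\,dx=\int_\Omega fw\,dx\le\frac{\|f\|^2}{\lambda}.
\]
The claim follows because $|\nabla\chi|^2\le\gamma^2\lambda$, and $\chi\ge\gamma\sqrt\lambda\,(R-\rho)$ in $B_\rho(x_0)$.
\end{proof}

\end{document}
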